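\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\bar\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Global stability for a tumor model]{Global stability for a parabolic-hyperbolic system modeling a tumor and its extracellular matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the radially symmetric free boundary problem of Li and Hu for a tumor whose proliferation rate depends on the extracellular matrix. Under a structural condition they found a unique stationary solution and left its stability open. We prove that, under the same condition, this solution attracts every solution exponentially when the nutrient diffusion time $c$ is small. Without the condition, we show that a stationary solution with integrable matrix density always exists, and we give a necessary and sufficient condition for uniqueness. For every fixed $c>0$ we prove their conjecture that the stationary solution is stable for small proliferation rates and unstable for large ones.
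\end{abstract}
\thanks{Keywords: Free boundary, Global stability, Adjoint system, Shooting method}
\thanks{2020 Mathematics Subject Classification: 35R35, 35B40, 35Q92}
\maketitle

\section{Introduction}
The cells of a solid tumor live in a scaffold of proteins, the extracellular matrix (ECM). They rebuild this scaffold, carry it along as they move, and break it down with matrix degrading enzymes (MDE). A dense matrix in turn slows their turnover. This feedback acts with a delay, so it is not clear that a tumor under constant conditions should settle into a dormant state.

Free boundary models of dormancy have been studied extensively. In the model of Byrne and Chaplain \cite{BC} the proliferation coefficient $\mu$ is constant. Friedman and Reitich \cite{FR} proved that its radial stationary solution is globally stable when the nutrient diffuses fast, and instability for large $\mu$ was established in \cite{FH}; see also \cite{FL}. Less is known when a hyperbolic equation is present. For a model with proliferating and quiescent cells, the stationary solution of \cite{CF} was shown to be linearly stable in \cite{CCF} and locally stable in \cite{C1,C2}. Li and Hu \cite{LH} introduced the model considered here, in which $\mu$ depends on a transported ECM density. They proved global solvability and, under a structural condition, existence and uniqueness of a radial stationary solution. They conjectured that it is stable for small $\mu$ and unstable for large $\mu$, and tested this numerically. Symmetry-breaking bifurcations for related ECM models are treated in \cite{PX,ZX}. We know of no earlier stability theorem for the system of \cite{LH}.

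We prove three results, all in the radial class.
\begin{itemize}
\item Without the structural condition, a stationary solution always exists. It is unique if and only if an explicit scalar equation has exactly one root (Theorem \ref{T1}).
\item Under the structural condition of \cite{LH}, the stationary solution is globally exponentially stable when the nutrient diffuses fast (Theorem \ref{T2}).
\item Both halves of the conjecture hold for every diffusion time (Theorem \ref{T3}).
\end{itemize}
The main difficulty is in the second result, where no comparison principle is available. We work with the adjoint of the linearized equation. Adjoint weights are a familiar tool for structured populations \cite{MMP}, but here the adjoint system is not cooperative. We add a nonlinear damping that keeps its solutions positive and produces an error of one sign. This forces the radius of every entire solution to be monotone.

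\section{The model}
\subsection{The equations}
Let $\sigma$, $m$, $E$ and $u$ denote the nutrient, the MDE, the ECM density and the radial velocity in the ball $r<R(t)$ of $\mathbb R^3$. The system of \cite{LH} is
\begin{equation}\label{model}
\begin{gathered}
c\sigma_t=\Delta\sigma-\lambda\sigma,\qquad m_t=D_m\Delta m+\alpha-\beta m,\\
E_t+r^{-2}(r^2uE)_r=\phi(E)-\gamma mE,\qquad r^{-2}(r^2u)_r=\mu(E)(\sigma-\bs),\\
u(0,t)=0,\qquad \sigma=1,\quad m_r=0,\quad R'=u\quad\text{at } r=R(t).
\end{gathered}
\end{equation}
All constants are positive and $\bs<1$. Rescaling $r$ and $c$, we take $\lambda=1$. Throughout, $\mu$ and $\phi$ are smooth on $[0,\infty)$ and
\begin{equation}\tag{A}
\mu>0,\qquad \mu'\le0,\qquad \phi'\le 0,\qquad \phi-E\phi'>0 .
\end{equation}
This includes the positive decreasing functions of \cite{LH} and the linear $\phi$ of its simulations.

By \cite[\S3]{LH}, nonnegative radial data $\sigma_0,m_0\in W^{2,p}$ ($p>5$) and $E_0\in C^1$, compatible with the boundary conditions, generate a unique global solution. That proof needs only that $\mu$ is bounded, that $\phi(0)>0$ and that $E$ stays bounded in finite time, so it applies under (A). These are the solutions we consider.

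\subsection{Notation and the structural condition}
Put
\[
m_*=\alpha/\beta,\quad f(E)=\phi(E)-\gamma m_*E,\quad \psi=\sigma-\bs,\quad g=\mu(E)\psi,\quad Q(\sigma,E)=f(E)-Eg .
\]
Then $f'\le-\gamma m_*$, $f/E$ is strictly decreasing, and $f$ has one zero $E_*>0$. The structural condition is
\begin{equation}\tag{H}
\text{for some }N>0:\quad Q(0,N)<0,\quad Q_E(\sigma,E)+\bs\mu(E)\le0\ \text{ on }[0,1]\times[0,N].
\end{equation}
It is implied by the hypothesis of \cite[\S4]{LH}, which requires strict inequality for all $E>0$ and $0<\sigma\le1$, and $Q(\sigma,N)<0$ for some $N$ and all such $\sigma$.

We write $\av{h}$ for the mean of $h$ over the tumor, $\|h\|$ for its supremum norm, and $h^\pm=\max(\pm h,0)$. The letters $C,\delta$ denote positive constants that may change from line to line. Let
\[
S(r,R)=\frac{R\sinh r}{r\sinh R},\qquad L(r)=\coth r-\frac1r .
\]
Then $S_r=L(r)S$, $S_R=-L(R)S$ and $\int_0^rS\,r^2dr=r^2LS$. In particular $\av S=3L(R)/R$. The Langevin function $L$ is increasing and strictly concave, with $L<\min(1,r/3)$. Hence $L/r$ decreases, and
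\begin{equation}\label{L}
\frac{(r^2L)'}{r^2}=1-L^2,\qquad \frac{2L}r<1-L^2<\frac{3L}r .
\end{equation}

Section 3 gives bounds for time dependent solutions. Section 4 treats the stationary problem, Section 5 its stability, and Section 6 the conjecture. Section 7 discusses the scope of the results. A barrier used in Section 5 is constructed in the appendix.

\section{Time dependent solution}
In the variable $x=r/R(t)$ we have
\begin{gather}
c\sigma_t=R^{-2}\Delta\sigma+c(R'/R)x\sigma_x-\sigma,\label{sig}\\
E_t+vE_x=Q(\sigma,E)-\gamma(m-m_*)E,\qquad \frac{3R'}{R}=\av g,\qquad v=\frac1{x^2}\int_0^x(g-\av g)y^2dy.\label{hyp}
\end{gather}
As in \cite{C2}, put $z=\sigma-S(Rx,R)$. It vanishes at $x=1$ and satisfies \eqref{sig} with the additional source $cR'L(R)S$. The maximum principle gives
\begin{equation}\label{zm}
\begin{aligned}
\|m(t)-m_*\|&\le e^{-\beta(t-t_0)}\|m(t_0)-m_*\|,\\
\|z(t)\|&\le e^{-(t-t_0)/c}\|z(t_0)\|+\int_{t_0}^te^{-(t-s)/c}|R'(s)|\,ds .
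\end{aligned}
\end{equation}

\begin{lem}\label{bounds}
Let $Q(0,N)<0$. There are $c_1,R_1,R_2>0$, depending only on $\bs$ and $\mu(0)/\mu(N)$, such that for $c\mu(0)\le c_1$ every solution satisfies, for all large $t$,
\[
0\le E\le N,\qquad |\psi|\le1,\qquad R_1\le R\le R_2,\qquad \|z\|\le R_2\,c\mu(0).
\]
\end{lem}
\begin{proof}
We have $0\le\sigma\le1+e^{-t/c}\|\sigma_0\|$, and $Q(\sigma,E)/E\le Q(0,N)/N<0$ for $E\ge N$. So eventually $E\le N$, $|\psi|\le1$ and $|R'/R|\le\mu(0)/3$.

Put $\theta=\bs\mu(N)/(4\mu(0))$, choose an integer $l\ge2$ with $3/(l+3)\le\theta$, and let $c_1=1/l$. As long as $R^2\ge l(l+1)/\theta$ after a time $t_0$, the function $x^l+\theta+2e^{-(t-t_0)/c}$ is a supersolution of \eqref{sig}. After a waiting time $c\log(2/\theta)$ this gives $\av\sigma\le3\theta$, and hence $\av g\le-\theta\mu(0)$.

Put $\theta'=(1-\bs)/3$. As long as $R^2\le3\theta'$, the function $1-\theta'(1-x^2)-e^{-(t-t_0)/c}$ is a subsolution. After a waiting time $c\log(1/\theta')$ this gives $g\ge\theta'\mu(N)$.

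During either waiting time, $\log R$ changes by at most a constant multiple of $c\mu(0)\le c_1$. The bounds on $R$ follow, and the bound on $z$ follows from \eqref{zm}.
\end{proof}

\section{The radially symmetric stationary solution}
A stationary solution has $\sigma=S(r,R)$ and $m=m_*$. We ask that $E\in C^1(0,R)$ be nonnegative and integrable over the ball. In the variables $y=1-(r/R)^3$ and $U=-3r^2u/R^3$, the problem is
\begin{equation}\label{stat}
U'=\mu(E)\psi,\qquad UE'=Q(\sigma,E),\qquad U(0)=0,
\end{equation}
together with $U(1)=0$. These equations imply $(UE)'=f(E)$. The function $\psi(y,R)$ is strictly decreasing in $y$, and also in $R$ when $y>0$. Moreover $\psi_y(0,R)=-RL(R)/3$. Thus a stationary solution has $U>0$ on $(0,1)$. Let
\[
q(E)=Q(1,E)=f(E)-(1-\bs)E\mu(E).
\]
This function is positive at $0$ and negative on $[E_*,\infty)$.

\begin{thm}\label{T1}
Assume only {\rm(A)}. A stationary solution exists, and it is unique if and only if $q$ has exactly one zero $E_-$. In that case the solution $(R_s,\sigma_s,E_s)$ satisfies
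\[
E_s(R_s)=E_-,\qquad \av{f(E_s)}=0,\qquad \frac{dE_s}{dr}<0\ \text{ and }\ Q(\sigma_s,E_s)>0\ \text{ in }(0,R_s).
\]
Furthermore, $E_s$ is bounded if and only if $Q(\sigma_s(0),\cdot)$ has a zero.
\end{thm}

\subsection{Existence}
We shoot from the free boundary, as in \cite{LH}. Fix a zero $E_-$ of $q$ with $q'(E_-)\le0$. The smallest and the largest zeros both have this property.

\begin{lem}\label{shoot}
For each $R>0$, \eqref{stat} has a unique local solution with $E=E_-+O(y)$. It depends continuously on $R$, and $E'(0)$ is strictly increasing in $R$. Let $(0,\tau)\subset(0,1)$ be the maximal interval on which $U>0$. There $Q>0$, $E'>0$ and $\mu(E)\ge\mu_1$, where $\mu_1>0$ is independent of $R$.
\end{lem}
\begin{proof}
Put $e=E-E_-$ and $\theta=q'(E_-)/[(1-\bs)\mu(E_-)]\le0$. With $U=\int_0^yg\,dy$, the problem is equivalent to
\[
e(y)=y^\theta\int_0^ys^{-\theta-1}F[e](s)\,ds,\qquad F[e]=\frac{yQ}{U}-\theta e .
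\]
Use the norm $|e|_*=\sup_{0<y\le y_0}|e|/y$. Since $Q=q(E)+E\mu(E)(1-\sigma)$, on bounded sets we have
\[
F[e]=\frac{E_-RL(R)}{3(1-\bs)}\,y+O(y^2),\qquad |F[e_1]-F[e_2]|\le Cy^2|e_1-e_2|_* .
\]
The map is therefore a contraction on any sufficiently large ball once $y_0$ is small, locally uniformly in $R$. It gives $E'(0+)=E_-RL(R)/[3(1-\bs)(1-\theta)]>0$. The solution continues while $U>0$, because $UE\le f(0)y$.

We have $Q>0$ for small $y$. At a first zero of $Q$ we would have $E'=0$ and $dQ/dy=-E\mu\sigma_y>0$, which is impossible. Finally, $Q>0$ implies $\bs\mu(E)\ge-f(E)/E$. This bounds $\mu(E)$ from below when $E\ge2E_*$, and otherwise $\mu(E)\ge\mu(2E_*)$.
\end{proof}

\begin{lem}\label{exist}
For some $R$ this solution is stationary. For every such $R$, $\int_0^1f(E)\,dy=0$.
\end{lem}
\begin{proof}
Let $\mathcal A=\{R:\tau=1,\ U(1)>0\}$ and $\mathcal B=\{R:\tau<1\}$. The set $\mathcal A$ is open by continuous dependence. It contains all small $R$, for which $\psi>0$.

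If $\tau=1$, then $0\le U(1)\le3\mu(0)/R-\mu_1\bs$. So $\mathcal B$ contains all large $R$. If $R\in\mathcal B$, then $U(\tau)=0$ and $\psi(\tau,R)<0$. For nearby radii, $U'\le-\delta$ in a fixed neighborhood of $\tau$, and $U$ is small at a point just to the left of $\tau$. Hence $\mathcal B$ is open. Some $R$ therefore lies in neither set, and then $\tau=1$ and $U(1)=0$.

Integrating $(UE)'\le f(0)-\gamma m_*E$ gives
\begin{equation}\label{mass}
\av E\le f(0)/(\gamma m_*).
\end{equation}
Thus $UE$ has a limit at $y=1$. The limit is zero, because $U\le C(1-y)$ and $E$ is integrable. This proves the last assertion.
\end{proof}

\subsection{The uniqueness}
The next comparison follows the argument of \cite[\S4]{LH}.

\begin{lem}\label{uniq}
For a given $E_-$, only one radius in Lemma \ref{shoot} gives a stationary solution.
\end{lem}
\begin{proof}
Suppose that there are two, and let the index $2$ refer to the larger. For small $y>0$ we have $E_2>E_1$ and $0<\psi_2<\psi_1$, and hence $U_2<U_1$. Let $(0,\bar y)$ be the maximal interval on which $E_2>E_1$ and $U_2<U_1$.

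Suppose $\bar y<1$. Integrating $(UE)'=f(E)$ gives $U_2E_2<U_1E_1$ at $\bar y$. So $U_2<U_1$ and $E_2=E_1$ there. But then $Q_2>Q_1>0$, so $E_2'>E_1'$ at $\bar y$, a contradiction. Hence $\bar y=1$ and $\int f(E_2)<\int f(E_1)$, contrary to Lemma \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{exist} gives existence. If $q$ has several zeros, the smallest and the largest give different solutions.

Suppose that $E_-$ is the only zero, and take any stationary solution. Note that $U\le Cy$ and $Q\ge q(E)$. If $E(y_1)<E_-$, then $E'\ge\delta/y$ on $(0,y_1)$, contradicting $E\ge0$. If $E(y_1)>E_*$ at a point where $\psi>0$, then $E>E_*$ and $(UE)'<0$ on $(0,y_1)$. This gives $E\ge\delta/y$, contradicting integrability.

Thus $E_-\le E\le E_*$ near $y=0$. There $U\ge\delta y$ and $Q\le Cy$, so $E'\le C$ and $E(0+)$ exists. This limit is a zero of $q$, since $\int_0dy/U=\infty$. Therefore $E=E_-+O(y)$, and Lemmas \ref{shoot}--\ref{uniq} apply.

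If $E_s$ is bounded, its limit at the center is a zero of $Q(\sigma_s(0),\cdot)$, since $\int^1dy/U=\infty$. Conversely, $Q(\sigma_s(0),E)/E$ decreases in $E$ because $\sigma_s(0)<\bs$, and it is positive at every value of $E_s$. So any zero is an upper bound for $E_s$.
\end{proof}

\begin{rmk}
Uniqueness holds whenever $E\mu(E)$ is nondecreasing. It can fail under {\rm(A)}: take $0<E_1<E_2<E_*$ and a decreasing $\mu$ so large at $E_1$ and so small at $E_2$ that $q(E_1)<0<q(E_2)$.
\end{rmk}

\section{Asymptotic stability of the stationary solution}
In this section we assume (H). Then $Q_E\le-\bs\mu(N)$ on $[0,1]\times[0,N]$. The functions $Q(1,\cdot)$ and $Q(0,\cdot)$ have unique zeros $E_-$ and $E_+$, with $E_-<E_*<E_+<N$. The stationary solution is unique and bounded. Working in the variable $x$, put
\[
\rho=\log(R/R_s),\quad e=E-E_s,\quad d=|\rho|+\|e\|,\quad \eta=\|z\|+\|m-m_*\|,\quad \cN=d+\eta .
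\]
Near the stationary solution, $\cN$ is comparable to $|R-R_s|+\|E-E_s\|+\|\sigma-\sigma_s\|+\|m-m_*\|$. We call the stationary solution \emph{globally exponentially stable} if there are $C,\delta,\epsilon>0$ such that every solution has $\cN(t)=O(e^{-\delta t})$, and $\cN(t)\le Ce^{-\delta t}\cN(0)$ whenever $\cN(0)\le\epsilon$.

\begin{thm}\label{T2}
Assume {\rm(A)} and {\rm(H)}. There is $c_0>0$ such that the stationary solution is globally exponentially stable for $0<c\le c_0$.
\end{thm}

\subsection{Entire solutions of the quasi-stationary problem}
An \emph{entire solution} is a continuous solution $(R,E)$ of \eqref{hyp} along characteristics, defined for all $t\in\mathbb R$, such that $z=0$, $m=m_*$, $0\le E\le N$ and $\log R$ is bounded. The stationary solution is an example.

\begin{lem}\label{compact}
Let $(R_k,E_k)$ solve \eqref{hyp} on $[-k,k]$, with $0\le E_k\le N$ and $\log R_k$ uniformly bounded. Suppose that $z_k\to0$ and $m_k\to m_*$ uniformly. Then a subsequence converges locally uniformly to an entire solution.
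\end{lem}
\begin{proof}
The $R_k$ are uniformly Lipschitz, and the $v_k$ are bounded and uniformly Lipschitz in $x$. Along a subsequence, the radii and the characteristic flows converge locally uniformly. Integrate the equation for $E_k$ backward along characteristics over a time $\tau$. Since $Q_E\le-\delta$, we obtain $\limsup_{k,l\to\infty}|E_k-E_l|\le Ne^{-\delta\tau}$, uniformly on compact sets. As $\tau$ is arbitrary, $E_k$ converges, and we can pass to the limit in \eqref{hyp}.
\end{proof}

We now return to the variable $r$ and write $D=\partial_t+u\partial_r$. For an entire solution,
\begin{equation}\label{D}
DE=Q,\qquad D\sigma=\sigma\,[L(r)u-L(R)R'],\qquad \frac d{dt}\int_0^Rh\,r^2dr=\int_0^R(Dh+gh)\,r^2dr .
\end{equation}
We call $\{\sigma\le\bs\}$ the \emph{core} and $\{\sigma\ge\bs\}$ the \emph{rim}.

\begin{lem}\label{struct}
Every entire solution has the following properties.
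\begin{enumerate}
\item[(a)] $E_-\le E\le E_+$, $E_r$ is continuous, and $0\le-E_r\le Cr$.
\item[(b)] $3L(R)/R\le\bs$, and there is $r_1>0$ such that $\psi\le-\delta$ for $r\le r_1$.
\item[(c)] A characteristic in the core stays in the core. On the rim, $Q\ge0$ and $E\le E_*$.
\item[(d)] $-L(r)E_r\le E$.
\end{enumerate}
\end{lem}
\begin{proof}
Along each characteristic, $E$ is the unique bounded solution of $DE=Q$. Since $Q_\sigma\le0$ and $Q_E\le-\delta$, ODE comparison shows that $E_-\le E\le E_+$ and that $E$ is nonincreasing in $r$.

(b) Since $\mu(E)$ is nondecreasing in $r$, we have $\av g\ge\mu^\circ\av\psi$, where $\mu^\circ$ is the value of $\mu(E)$ at the innermost point of the rim. Define $R_F$ by $3L(R_F)/R_F=\bs$. If $R(t_0)<R_F$, then $R'/R\ge\delta$ for all $t\le t_0$, contradicting the boundedness of $\log R$. So $R\ge R_F$. Hence $\sigma(0,t)\le S(0,R_F)<\bs$, and (b) follows since $\sigma_r\le1$.

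(a) Let $r(t)$ be the characteristic with $r(T)=\xi>0$. Since $u<0$ for $0<r\le r_1$, we have $r(t)\ge\min(\xi,r_1)$ for $t\le T$. Also $Q_E-g\le-\mu\sigma\le-\delta$ by (H). We claim that
\begin{equation}\label{Er}
-E_r(\xi,T)=\xi^2\int_{-\infty}^T\exp\Big(\int_t^T(Q_E-g)\,ds\Big)\,E\mu\sigma\,\frac{L(r)}{r^2}\,dt .
\end{equation}
To see this, solve $DE^k=Q(\sigma,E^k)$ along the same characteristics, with $E^k=E_*$ at time $-k$. Differentiate in $\xi$, using $r^2r_\xi=\xi^2\exp(-\int_t^Tg)$. Since $|E^k-E|\le Ce^{-\delta(t+k)}$, dominated convergence gives \eqref{Er}. This formula implies (a).

(c) Let $r$ lie in the rim. Then $g$ is nonnegative and nondecreasing on $[r,R]$, and $g\le g(r)$ on $[0,r]$. If $u(r)>0$, then $u/r$ is nondecreasing on $[r,R]$, so $L(R)R'\ge L(r)u$. If $u(r)\le0$, the same inequality follows because $R^2R'\ge r^2u$ and $L/r^2$ decreases. It is strict where $\sigma=\bs$.

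Thus the core is forward invariant, and a characteristic in the rim was always in the rim. Along it, $DQ=Q_EQ-E\mu D\sigma\ge Q_EQ$. As $Q$ is bounded, $Q\ge0$, and so $f(E)\ge0$.

(d) Put $K=-L(r)E_r$. By \eqref{Er} and \eqref{L},
\[
DK=\Big(Q_E-g+\frac{1-L^2}{L}\,u\Big)K+E\mu\sigma L^2 .
\]
The monotonicity of $\mu(E)$ gives $u\le\mu\sigma L-\bs\mu(E_+)r/3$. With $a_1=\frac23\bs\mu(E_+)$, (H) and \eqref{L} therefore yield
\[
DK\le\mu\sigma L^2(E-K)-a_1K .
\]
In the appendix we construct a function $Z\ge0$ in $C^1[E_-,E_+]$ that vanishes for $E\le E_*$ and satisfies
\begin{equation}\label{Z}
\mu(E)\sigma Z-(1-Z')Q(\sigma,E)\le a_1(E-Z)\qquad\text{for }0\le\sigma\le\bs .
\end{equation}
By (c), this inequality also holds on the rim. Hence $Y=K-E+Z(E)$ satisfies $DY\le-(\mu\sigma L^2+a_1)Y$. Since $Y$ is bounded for all time, $Y\le0$.
\end{proof}

\subsection{A damped adjoint system}
Fix an entire solution, and put
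\[
\hat\sigma=\sigma\,r^2L(r)L(R)/R^2,\qquad \omega=\sigma-\hat\sigma,\qquad \chi=\sigma\,[RL(R)-rL(r)],\qquad \kappa=Q^-/E .
\]
Then $\hat\sigma_r=\sigma r^2L(R)/R^2=\hat\sigma/L(r)$, and $\omega(R)=1-L(R)^2$. Using \eqref{L} and Lemma \ref{struct}(b),(d), we find
\begin{equation}\label{om}
(\hat\sigma E)_r\ge0,\qquad 0\le\omega_r\le Cr(R-r),\qquad \omega\le\bs,\qquad \chi\ge\delta(R-r).
\end{equation}
For $t\le T$ we seek $n(r,t)$ and $\pi_0(t)$ such that
\begin{equation}\label{adj}
-Dn=f'n+\mu'\psi\vartheta-(\kappa+\Gamma)n,\qquad -\pi_0'=(g-\Gamma)|_{r=0}\,\pi_0+B,
\end{equation}
where
\[
\pi=\pi_0+\int_0^rnE_r\,dr,\qquad \vartheta=\pi-En,\qquad B=\int_0^R\mu\vartheta\,\omega_r\,dr,\qquad \Gamma=\int_r^R\frac{\kappa n}{\pi}|E_r|\,dr .
\]
The terminal data are $\pi_0(T)=1$ and $n(\cdot,T)=n_T$, where $n_T$ is continuous and $0\le n_T\le1/(2N)$. Without $\kappa$ and $\Gamma$, this is the adjoint of the linearized problem. By Lemma \ref{struct}(a),(c), both $\kappa$ and $\Gamma$ vanish outside the set $\{\sigma<\bs,\ E>E_*\}$.

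In Lagrangian coordinates $D(E_r\,dr)=(Q_EE_r-E\mu\sigma_r)\,dr$. Since $Q_E=f'-g-E\mu'\psi$, we obtain
\begin{equation}\label{form}
-D(nE_r\,dr)=\big\{[\mu'\psi\pi+gn-(\kappa+\Gamma)n]E_r+E\mu n\sigma_r\big\}\,dr .
\end{equation}
The expression in braces equals $[(g-\Gamma)\pi]_r-\mu\vartheta\sigma_r$. Therefore
\begin{equation}\label{pi}
-D\pi=(g-\Gamma)\pi-I+B,\qquad I=\int_0^r\mu\vartheta\sigma_r\,dr .
\end{equation}

\begin{lem}\label{pos}
The solution of \eqref{adj} exists for all $t\le T$. It satisfies $\pi>0$ and $\vartheta>0$ everywhere, and $n\ge0$ in the core.
\end{lem}
\begin{proof}
In Lagrangian coordinates, \eqref{adj} is a locally Lipschitz ODE in $C[0,R(T)]\times\mathbb R$ as long as $\min\pi>0$. Put
\[
\pi^\flat=\pi_0+\int_0^rn^+E_r\,dr\le\pi,\qquad \vartheta^\flat=\pi^\flat-En^+\le\vartheta .
\]
At time $T$ we have $\vartheta^\flat\ge1/2$. Consider an interval $(t_0,T]$ on which the solution exists and $\vartheta^\flat>0$. The core is forward invariant, and $\mu'\psi\vartheta\ge0$ there. Hence $n\ge0$, $\pi^\flat=\pi$ and $\vartheta^\flat=\vartheta$ in the core. In particular $0\le\Gamma\le\int\kappa|E_r|/E\,dr\le C$.

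Set $W=-D\pi^\flat+\Gamma\pi^\flat+\mu(\bs-\omega)\pi^\flat$, so that $W=B$ at $r=0$. Almost everywhere, \eqref{form} holds for $n^+$ with its right side multiplied by $1_{\{n>0\}}$. Also $(\Gamma\pi^\flat)_r=(\kappa+\Gamma)n^+E_r$. Consequently
\[
W_r=\mu'E_r\big[1_{\{n>0\}}\psi\pi+(\bs-\omega)\pi^\flat\big]+\mu n^+(\hat\sigma E)_r-\mu\vartheta^\flat\omega_r .
\]
The bracket equals $\hat\sigma\pi$ at points of the core where $n>0$. Elsewhere it is at least $(\bs-\omega)\pi^\flat\ge0$. Since $\mu'E_r\ge0$, \eqref{om} gives $W\ge B-\int_0^r\mu\vartheta^\flat\omega_r\,dr\ge0$. Thus
\[
-D\pi^\flat\ge-(\Gamma+\bs\mu)\pi^\flat .
\]
Condition (H) at $\sigma=\bs$ says that $-f'\ge\bs\mu$. So where $n>0$,
\[
-D(En)=-(Q^+-Ef'+E\Gamma)n+E\mu'\psi\vartheta\le-(\Gamma+\bs\mu)En+C\vartheta^\flat .
\]
Here we used that $\mu'\psi\vartheta\le0$ on the rim and $\vartheta=\vartheta^\flat$ in the core.

Subtracting the two inequalities gives $-D\vartheta^\flat\ge-C\vartheta^\flat$, and hence $\vartheta^\flat\ge\frac12e^{-C(T-t)}$. Since $\Gamma$ is bounded, the right sides of \eqref{adj} grow at most linearly. The solution therefore continues past $t_0$ with $\vartheta^\flat>0$.
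\end{proof}

\begin{lem}\label{decay}
As $t\to-\infty$, $\int_0^R(\pi+|n|)\,r^2dr\to0$.
\end{lem}
\begin{proof}
Let $P=\int\pi r^2dr$ and $J=\int\vartheta(R-r)r^2dr$. By \eqref{D}, \eqref{pi} and Fubini's theorem,
\begin{equation}\label{P}
P'=\int(I-B+\Gamma\pi)\,r^2dr=\frac13\int\mu\vartheta\chi\,r^2dr+\int\Gamma\pi\,r^2dr\ge\delta J .
\end{equation}
Thus $P$ is nondecreasing and $J\in L^1(-\infty,T)$.

In the core we have $\vartheta\le\pi\le\pi_0$. Splitting the integral $B$ at $r=\epsilon<r_1$ and using \eqref{om}, we get $B\le C\epsilon^2\pi_0+CJ/\epsilon$. For small $\epsilon$, \eqref{adj} and Lemma \ref{struct}(b) then give $-\pi_0'\le-\delta\pi_0+CJ$. So $\pi_0\in L^1(-\infty,T)$.

Next, $En^-\le\vartheta$, and $n^-=0$ for $r\le r_1$. Since $\pi\le\pi_0+C\int_0^rn^-dr$, it follows that $P\le C(\pi_0+J)$. Being integrable and monotone, $P$ tends to $0$.

Finally, $-Dn=(Q_E+g-\kappa-\Gamma)n+\mu'\psi\pi$. Hence
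\[
-\frac d{dt}\int|n|r^2dr\le-\delta\int|n|r^2dr+CP,
\]
and this integral also tends to $0$.
\end{proof}

\subsection{Two Liouville theorems}
\begin{prop}\label{liou}
The stationary solution is the only entire solution.
\end{prop}
\begin{proof}
Let $\cH(t)=\int(Qn+g\pi)\,r^2dr$. By Lemma \ref{decay}, $\cH\to0$ as $t\to-\infty$. Use \eqref{adj} and \eqref{pi}, together with $DQ=Q_EQ-E\mu D\sigma$ and $Dg=\mu'\psi Q+\mu D\sigma$. This gives
\[
\cH'=\int\big[\mu\vartheta D\sigma+g(I-B)+\kappa Qn+\Gamma(fn+g\vartheta)\big]\,r^2dr .
\]
Since $gr^2=(r^2u)_r$, integration by parts and \eqref{D} show that
\[
\int g(I-B)\,r^2dr=R^2R'\int\mu\vartheta\hat\sigma_r\,dr-\int\mu\vartheta\sigma_ru\,r^2dr=-\int\mu\vartheta D\sigma\,r^2dr .
\]
So the first two terms of $\cH'$ cancel. The other two are nonpositive, because $n\ge0$, $f\le0$ and $g\le0$ wherever $\kappa$ or $\Gamma$ is nonzero. Hence $\cH(T)\le0$, with equality if $Q\ge0$ everywhere. Another integration by parts gives
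\[
\cH(T)=\Big[\pi(R)R^2R'+\int n_TE_t\,r^2dr\Big]_{t=T},\qquad E_t=Q-uE_r .
\]
Taking $n_T=0$, we find that $R'(T)\le0$ for every $T$.

Suppose that $R$ is constant. Then $u\le0$, since $g$ changes sign only once. So $D\sigma\le0$, and $Q\ge0$ as in Lemma \ref{struct}(c). Thus $\int n_TE_t\,r^2dr=0$ for all admissible $n_T$, and $E_t=0$. By Theorem \ref{T1}, the solution is $(R_s,E_s)$.

In general $R$ is monotone. By Lemma \ref{compact}, suitable time shifts toward $\pm\infty$ converge to entire solutions of constant radius $R(\pm\infty)$. Both limits therefore equal $R_s$, so $R$ is constant.
\end{proof}

For a solution of \eqref{model}, subtracting the stationary equations from \eqref{hyp} gives
\begin{equation}\label{diff}
\begin{aligned}
3\rho'&=\av{g-g_s},\\
e_t+ve_x&=\bar Q_Ee-(v-v_s)E_s'-E_s\mu(E_s)(\sigma-\sigma_s)-\gamma(m-m_*)E .
\end{aligned}
\end{equation}
Here $\bar Q_E$ is the mean of $Q_E(\sigma,\cdot)$ between $E_s$ and $E$. The derivative $E_s'=dE_s/dx$ is continuous by Lemma \ref{struct}(a). For $z=0$ and $m=m_*$, the linearization of \eqref{diff}, written in the variable $r$, is
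\begin{equation}\label{lin}
3\rho'=\av{\dot g},\qquad De=Q_Ee-wE_r+E\mu\chi\rho,
\end{equation}
where $\dot g=\mu'\psi e-\mu\chi\rho$ and $w=r^{-2}\int_0^r(\dot g-\av{\dot g})r^2dr$. All coefficients are evaluated at the stationary solution.

\begin{prop}\label{linliou}
Every bounded continuous solution of \eqref{lin} on $t\le0$ vanishes.
\end{prop}
\begin{proof}
For the stationary solution $Q\ge0$, so $\kappa=\Gamma=0$. Using \eqref{adj}, $\pi_r=nE_r$ and $w(R)=0$, we compute
\begin{align*}
\frac d{dt}\int ne\,r^2dr&=\int\big[-\mu'\psi\pi e+\pi(\dot g-\av{\dot g})+En\mu\chi\rho\big]\,r^2dr\\
&=-\rho\int\mu\vartheta\chi\,r^2dr-3\rho'P .
\end{align*}
By \eqref{P}, $\int ne\,r^2dr+3\rho P$ is constant in time. By Lemma \ref{decay}, the constant is zero. Taking $n_T=0$ gives $\rho(T)=0$, and varying $n_T$ then gives $e(\cdot,T)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\ 

\textbf{Step 1.} For each $\epsilon>0$, if $c$ is small enough, every solution satisfies $\limsup_{t\to\infty}\cN<\epsilon$.

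Otherwise take $c_k\to0$ and solutions violating this. By Lemma \ref{bounds} and \eqref{zm}, we can shift time so that Lemma \ref{compact} applies and $d_k(0)\ge\epsilon/2$. The limit contradicts Proposition \ref{liou}.

\textbf{Step 2.} There are $T,\epsilon,C_0>0$, independent of $c$, such that $\cN\le\epsilon$ on $[t-T,t]$ implies
\begin{equation}\label{contr}
d(t)\le\tfrac12\sup_{[t-T,t]}d+C_0\sup_{[t-T,t]}\eta .
\end{equation}

Otherwise there are solutions on $[-k,0]$ with $\cN_k\le1/k$, $d_k(0)>\delta_k/2$ and $\eta_k\le\delta_k/k$, where $\delta_k=\sup d_k$. Divide \eqref{diff} by $\delta_k$. The functions $\rho_k/\delta_k$ are uniformly Lipschitz. Also $v_k\to v_s$ and $\bar Q_E\to Q_E(\sigma_s,E_s)\le-\delta$ uniformly.

The remaining terms in the equation for $e_k/\delta_k$ are bounded. Up to $o(1)$ they are equicontinuous in $x$, because $(v_k-v_s)/\delta_k$ is uniformly Lipschitz in $x$ and $E_s'$ is continuous. Integrating along characteristics from time $-k$ shows that, up to $o(1)$, the functions $e_k/\delta_k$ are equicontinuous on compact sets. A subsequence of $(\rho_k,e_k)/\delta_k$ therefore converges to a bounded solution of \eqref{lin} with $|\rho(0)|+\|e(0)\|\ge1/2$. This contradicts Proposition \ref{linliou}.

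\textbf{Step 3.} Suppose that $\cN\le\epsilon$ on $[t-T-T_1,t]$, and let $M$ be the supremum of $\cN$ on this interval. Since $|R'|\le C\cN$, \eqref{zm} gives
\[
\eta\le(e^{-T_1/c}+e^{-\beta T_1}+Cc)M\qquad\text{on }[t-T,t].
\]
For $T_1$ large and $c$ small, \eqref{contr} now yields $\cN(t)\le\frac34M$. So once $\cN<\epsilon$ on an interval of length $T+T_1$, it stays below $\epsilon$ and decays exponentially.

By Step 1, this happens for every solution when $c$ is small. If $\cN(0)$ is small, Gronwall's inequality for \eqref{diff} and \eqref{zm} gives $\cN\le C\cN(0)$ on $[0,T+T_1]$. This proves the remaining assertion. \qed

\section{Small and large proliferation rates}
\begin{thm}\label{T3}
Fix $c>0$ and functions $\mu_0,\phi$ satisfying {\rm(A)}. Let $\mu=\nu\mu_0$.
\begin{enumerate}
\item[(i)] For small $\nu>0$, the stationary solution is unique and globally exponentially stable.
\item[(ii)] Suppose that $\mu_0'$ is bounded. For large $\nu$, the stationary solution is unique and unstable: there is $\epsilon_0>0$ such that $R(t)$ reaches $R_s+\epsilon_0$ for some initial data arbitrarily close to it.
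\end{enumerate}
In {\rm(ii)}, closeness is uniform for $R,\sigma,m$ and in $L^1$ for $E$. It is also uniform for $E$ if $E_s$ is bounded.
\end{thm}

In both proofs the constants are independent of $\nu$.

\begin{proof}[Proof of {\rm(i)}]
For small $\nu$, (H) holds with $N=E_*+1$, and Lemma \ref{bounds} applies with fixed $R_1,R_2$. We work in the region $E\le N$, $|\psi|\le1$, $R_1/2\le R\le2R_2$. Every solution eventually stays in this region, and it contains a neighborhood of the stationary solution.

In this region $\bar Q_E\le-\gamma m_*/2$, $|R'|\le C\nu\cN$ and $|v-v_s|\le C\nu x\cN$. Lemma \ref{struct}(d) gives $|xE_s'|\le C$. Moreover
\[
g-g_s=\mu(E_s)\big[S(Rx,R)-S(R_sx,R_s)\big]+\mu(E_s)z+\big[\mu(E)-\mu(E_s)\big]\psi,
\]
and $R\,\frac{d}{dR}S(Rx,R)=-\chi\le-\delta(1-x)$. By \eqref{diff} and \eqref{zm}, the upper right derivatives satisfy
\begin{align*}
|\rho|'&\le-\delta\nu|\rho|+C\nu(\|e\|+\|z\|),\\
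(\|e\|+\|z\|)'&\le-\delta(\|e\|+\|z\|)+C\nu\cN+C\|m-m_*\|,\\
\|m-m_*\|'&\le-\beta\|m-m_*\| .
\end{align*}
For small $\nu$, the function $\mathcal L=|\rho|+\sqrt\nu(\|e\|+\|z\|)+\|m-m_*\|$ therefore satisfies $\mathcal L'\le-\frac12\delta\nu\mathcal L$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
\textbf{Step 1.} Every zero of $q$ is at most $C/\nu$, and $q'<0$ in this range when $\nu$ is large. So Theorem \ref{T1} gives uniqueness.

By \eqref{mass} and monotonicity, $\av{E_s}\le C$, and $E_s\le C$ for $r\ge R_s/2$. Chebyshev's inequality gives $\av{\mu_0(E_s)}\ge\delta$. From $\av{g_s}=0$ we then get $\bs\delta\le3\mu_0(0)/R_s$. Also $\sigma_s(0)<\bs$. Hence $\delta\le R_s\le C$. Finally, $Q\ge0$ implies
\begin{equation}\label{Epsi}
E_s\psi_s^+\le C/\nu .
\end{equation}

For $r>R_s$ set $\sigma_s=1$, $E_s=E_-$ and $g_s=2b$, where $2b=(1-\bs)\mu(E_-)\ge\delta\nu$. With $u_s=r^{-2}\int_0^rg_sr^2dr$, the equation $u_s\,dE_s/dr=Q(\sigma_s,E_s)$ remains valid. We use the variable $r$, and write $e=E-E_s$ and $\|h\|_1=\int_0^R|h|r^2dr$. The excess volume $V=(R^3-R_s^3)/3$ satisfies
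\begin{equation}\label{V}
V'=2bV+\int_0^R(g-g_s)\,r^2dr .
\end{equation}

\textbf{Step 2.} Put $k=\sqrt{1+cb}$ and $Y(r)=S(kr,kR_s)$. Then $e^{bt}Y$ solves the nutrient equation. Take $R_0>R_s$ arbitrarily close to $R_s$, and
\[
m_0=m_*,\qquad \sigma_0=S(r,R_s)-\big[S(R_0,R_s)-1\big]\frac{Y(r)}{Y(R_0)} .
\]
Choose a smooth $E_0\ge0$ with $\|e(0)\|_1\le V(0)/k$, uniformly close to $E_s$ if $E_s$ is bounded.

Suppose that $e^{-bt}V$ is nondecreasing and $R\le R_s+1/k$ on $[0,t_1]$. This is true for $t_1=0$. The function $\sigma-S(r,R_s)$ solves the nutrient equation, and its boundary values are at most $CV(t)$ in modulus. For each $t_2\le t_1$, compare it with $\pm CV(t_2)e^{b(t-t_2)}Y$ on $[0,t_2]$. This yields $|\sigma-\sigma_s|\le CV(t)Y$ on $[0,t_1]$.

Now $\|Y\|_1=R^2Y(R)L(kR)/k\le C/k$. By monotonicity, $Y\le C/k$ for $r\le R_s/2$. With Step 1, this gives
\begin{equation}\label{sL1}
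\|(1+E_s)(\sigma-\sigma_s)\|_1\le CV/k .
\end{equation}

\textbf{Step 3.} We have
\[
De+ge=f(E)-f(E_s)-E_s(g-g_s)-(u-u_s)\,dE_s/dr .
\]
Since $E_s$ is nonincreasing and integrable, Fubini's theorem bounds the $L^1$ norm of the last term by $\|E_s(g-g_s)\|_1$. Hence
\[
\frac d{dt}\|e\|_1\le\int_0^RE_s\big[|g-g_s|-(g-g_s)\operatorname{sgn}e\big]\,r^2dr .
\]
Write $g-g_s=[\mu(E)-\mu(E_s)]\psi_s+\mu(E)(\sigma-\sigma_s)$. Where $\psi_s\le0$, the first summand has the sign of $e$ and contributes nothing. By \eqref{Epsi} and \eqref{sL1},
\[
\frac d{dt}\|e\|_1\le C\|e\|_1+C\nu V/k .
\]
As $b\ge\delta\nu$ is large and $e^{-bt}V$ is nondecreasing, Gronwall's inequality gives $\|e\|_1\le CV/k$.

It follows that $\|g-g_s\|_1\le C\nu V/k\le bV/2$ for large $\nu$, because $k\to\infty$. By \eqref{V}, $V'\ge\frac32bV$ on $[0,t_1]$. By continuity, this inequality persists until $R=R_s+1/k$. So $\epsilon_0=1/k$ has the required property.
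\end{proof}

\section{Discussion}
The restriction on $c$ in Theorem \ref{T2} cannot be dropped. For constant $\mu$ the radius does not depend on $E$. We can then arrange (H) by increasing $\gamma$, without affecting the instability in Theorem \ref{T3}(ii).

The simulations in \cite[\S5]{LH} use $f(E)=0.8-5.8E$, $\mu(E)=\nu/(1+E)$ and $\bs=0.7$. Here $E\mu(E)$ is increasing, so the stationary solution is unique for every $\nu$. Condition (H) holds exactly when $\nu\le29/7$, which includes the cases $\nu=0.5$ and $\nu=3$ computed there.

For $\nu=10$, instability was inferred there from a stationary density between $0.4$ and $0.5$ and a long-time density between $0.1$ and $0.25$. By Theorem \ref{T1}, the stationary density has mean $4/29\approx0.138$. The first profile therefore cannot be stationary, and that computation is not evidence of instability.

One question remains open. We have not decided whether, for small $c$, a unique stationary solution is always stable when (H) fails. The case $\nu=10$ above is an instance.

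\section*{Appendix: Construction of the barrier $Z$}
On $[E_*,E_+]$ put $a=-f/E$ and $b=Q(0,E)/E=\bs\mu-a\ge0$. The function $a$ increases from $0$ to $\frac32a_1$. Let $a(E_1)=a_1$, and set $Z=0$ for $E\le E_1$. In that range \eqref{Z} holds, because $-Q\le-f\le a_1E$ for $\sigma\le\bs$.

On $[E_1,E_+]$ define $Z$ by
\[
aEZ'=(a+b+a_1)Z+(a-a_1)E,\qquad Z(E_1)=0 .
\]
Then $Z\ge0$, $Z\in C^1$, and \eqref{Z} is an equality at $\sigma=\bs$. Since \eqref{Z} is affine in $\sigma$, it remains to check $\sigma=0$. There the left side minus the right side equals $\frac{a+b}{a}[bZ-a_1(E-Z)]$. So we must show that
\[
(b+a_1)Z\le a_1E .
\]

Put $\tau=\log(E/E_1)\in[0,\tau_+]$. Condition (H) at $\sigma=\bs$ and at $\sigma=0$ gives
\[
a_\tau\ge b,\qquad b_\tau\le-a\le-a_1 .
\]
Thus $b\tau\le a-a_1\le a_1/2$. Also $b\ge a_1(\tau_+-\tau)$, and integrating $a_\tau\ge b$ gives $\tau_+\le1$.

Let $\zeta=Z/(aE)$. Since $(aE)'\ge a+b$ and $a_1\le a\le\frac32a_1$,
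\[
\zeta_\tau\le\frac{a_1}{a}\zeta+\frac{a-a_1}{a^2}\le\zeta+\frac2{9a_1}.
\]
Hence $Z/E=a\zeta\le(e^\tau-1)/3$. For $0<\tau\le1$ we conclude that
\[
(b+a_1)\frac ZE\le\frac{a_1}3\Big(\frac1{2\tau}+1\Big)(e^\tau-1)\le\frac{e-1}2\,a_1<a_1 .
\]

\end{document}
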